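\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbf I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\wconv}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
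\DeclareMathOperator{\sym}{sym}

\title[A short proof of linearization for incompressible elasticity]{A short proof of the linearization theorem for incompressible elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74B15, 74B20}
\keywords{Finite elasticity, linear elasticity, incompressibility, Gamma-convergence, Piola transform}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mainini and Percivale on the variational linearization of incompressible elasticity for a body clamped on part of its boundary. Recovery sequences are built from two flows and a mollification, without vector potentials or a right inverse of the divergence.
\end{abstract}

\maketitle

\section{Introduction}

Rubber and many soft tissues are easy to shear and very hard to compress. They are therefore described as hyperelastic bodies that admit only volume preserving deformations. Suppose that such a body occupies a region $\om\subset\R^3$, is clamped on a part $\Gamma$ of $\partial\om$, and carries a small body force $h\mathbf f$. The energy of the deformation $\by(x)=x+h\bv(x)$, divided by $h^2$, is
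\begin{equation}\label{intro1}
\frac1{h^2}\int_\om\W(x,\Id+h\nabla\bv)\,dx-\int_\om\mathbf f\cdot\bv\,dx,
\qquad\text{where}\quad\det(\Id+h\nabla\bv)=1 .
\end{equation}
Some densities in common use grow less than quadratically, so one assumes only that $\W$ has growth at least of order $p$, for some $p\in(1,2]$. A formal expansion in $h$ turns \eqref{intro1} into
\begin{equation}\label{intro2}
\frac12\int_\om D^2\W(x,\Id)[\E(\bv),\E(\bv)]\,dx-\int_\om\mathbf f\cdot\bv\,dx,
\qquad\text{where}\quad\dv\bv=0,
\end{equation}
and $\E(\bv)$ is the symmetric part of $\nabla\bv$. Mainini and Percivale \cite[Theorem 2.1]{MP} proved that the infima and almost minimizers of \eqref{intro1} converge to the minimum and the minimizer of \eqref{intro2}. The purpose of this note is to give a short proof of their theorem.

\smallskip

For compressible bodies the result is due to Dal Maso, Negri and Percivale \cite{DNP} when $p=2$, and to Agostiniani, Dal Maso and DeSimone \cite{ADD} when $1<p<2$. Both papers rest on the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}; a recent alternative approach to compactness and the lower bound is in \cite[Section 7.2]{CDM2}. The difficulty created by incompressibility lies in the upper bound, where competitors must satisfy the determinant constraint exactly. As observed in \cite{MP}, the flow of a smooth divergence-free field is such a competitor. One must then approximate a divergence-free $H^1$ field that vanishes on $\Gamma$ by smooth fields that vanish on $\Gamma$ and are divergence-free near $\overline\om$.

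This approximation takes up most of \cite{MP}. There, several auxiliary elliptic problems are solved to obtain an $H^2$ vector potential vanishing on $\Gamma$, which is then displaced along the boundary and cut off. Independently, Jesenko and Schmidt \cite{JS} developed a linearization theory that covers multiwell energies, Lipschitz domains and nonzero boundary data. Their argument uses relaxation and Bogovski\u{\i}'s right inverse of the divergence. In the scaling \eqref{intro1}, their standing coercivity assumption corresponds to $p=2$.

\smallskip

We obtain the approximation by a change of variables. To see the idea, let $\om$ be a ball and $\Gamma$ the upper half of its boundary, and extend $\bv$ by zero. The extension can jump only across the lower hemisphere. Now translate it slightly downwards. The jump leaves $\overline\om$ and, at the same time, the support leaves $\Gamma$, so mollification gives the required field. For general $\om$ and $\Gamma$ we replace the translation by the flow of one explicit vector field, given in \eqref{field}, and let the flow act through the Piola transform. The divergence stays zero throughout and never has to be corrected. The topological assumptions made in \cite{MP} for the sake of vector potentials are not needed either.

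Pulling back before mollifying is a known device in the spaces $H(\mathrm{curl})$ and $H(\mathrm{div})$. We refer to Ern and Guermond \cite{EG} and, for partial boundary conditions, to Licht \cite{Li}, who combines an extension operator with a distortion of the domain. What we add is that a single flow does both jobs, and does them in $H^1$. The use of volume preserving flows is taken from \cite{MP}, and our proofs of compactness and of the lower bound are condensed versions of those in \cite{DNP,ADD,MP}. Apart from textbook facts on Sobolev spaces and ordinary differential equations, we quote only the rigidity estimate, which is already used in the compressible case.

\subsection*{Plan of the paper}
Section \ref{sec:main} contains the assumptions and the theorem. The flow adapted to $\om$ and $\Gamma$ is constructed in Section \ref{sec:flows}. Section \ref{sec:approx} gives the two approximation lemmas, and Section \ref{sec:proof} completes the proof.

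\section{Main result}\label{sec:main}

\subsection*{Assumptions on the reference configuration}
Writing $\partial\Gamma$ for the boundary of $\Gamma$ relative to $\partial\om$, we suppose that
\begin{gather}
\om\subset\R^3\text{ is a bounded connected open set of class }C^3,\label{OMEGA}\\
\begin{gathered}
\Gamma\subset\partial\om\text{ is closed},\qquad\mathcal H^2(\Gamma)>0,\\
\partial\Gamma\text{ is empty or a one-dimensional }C^3\text{ submanifold of }\partial\om .
\end{gathered}\label{GAMMA}
\end{gather}
In \cite{MP} it is also required that $\om$ be simply connected and $\partial\om$ connected.

\subsection*{Some notation}
The cross product is written $\wedge$. Matrices carry the Euclidean norm, with associated distance $d$, and $\E(\bv):=\sym\nabla\bv$. We set
\[
W^{1,p}_\Gamma:=\{\bv\in W^{1,p}(\om,\R^3):\ \bv=0\text{ on }\Gamma\},\qquad
V:=\{\bv\in W^{1,2}_\Gamma:\ \dv\bv=0\text{ a.e. in }\om\},
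\]
where the boundary condition means that the trace vanishes $\mathcal H^2$-a.e. on $\Gamma$. The letter $C$ stands for constants that may change from line to line.

\subsection*{Assumptions on the elastic energy density}
Fix $p\in(1,2]$ and put
\[
g_p(t):=t^2\quad\text{for }0\le t\le1,\qquad g_p(t):=1+\tfrac2p(t^p-1)\quad\text{for }t\ge1 .
\]
The density $\W:\om\times\R^{3\times3}\to[0,+\infty]$ is measurable for the product of the Lebesgue and Borel $\sigma$-algebras. For a.e. $x\in\om$, all $\bF\in\R^{3\times3}$ and all $\bR\in SO(3)$ it satisfies
\begin{gather}
\W(x,\bR\bF)=\W(x,\bF),\tag{$\mathcal W1$}\label{W1}\\
\W(x,\Id)=0,\tag{$\mathcal W2$}\label{W2}\\
\W(x,\cdot)\in C^2(\mathcal U),\qquad|D^2\W(x,\Id)|\le K,\tag{$\mathcal W3$}\label{W3}\\
\W(x,\bF)\ge c\,g_p\big(d(\bF,SO(3))\big).\tag{$\mathcal W4$}\label{W4}
\end{gather}
Here the constants $c,K>0$, the neighborhood $\mathcal U$ of $SO(3)$, and the modulus of continuity of $D^2\W(x,\cdot)$ on $\mathcal U$ are independent of $x$.

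Let $\Q(x,\bB):=\frac12D^2\W(x,\Id)[\bB,\bB]$. Since $\Id$ minimizes $\W(x,\cdot)$, Taylor's formula provides $r>0$ and a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that
\begin{equation}\label{taylor}
\big|h^{-2}\W(x,\Id+h\bB)-\Q(x,\bB)\big|\le\omega(h|\bB|)\,|\bB|^2\qquad\text{if }h>0,\ h|\bB|\le r .
\end{equation}
In particular $\Q(x,\cdot)$ is a nonnegative quadratic form with bounded measurable coefficients. It vanishes on every skew matrix $\mathbf S$, because $\W(x,e^{t\mathbf S})=0$. By the Cauchy--Schwarz inequality it therefore depends only on the symmetric part of its argument. For symmetric $\bB$ and small $h$ we have $d(\Id+h\bB,SO(3))=h|\bB|$, so \eqref{W4} gives
\begin{equation}\label{elliptic}
\Q(x,\bB)=\Q(x,\sym\bB)\ge c\,|\sym\bB|^2\qquad\text{for all }\bB\in\R^{3\times3}.
\end{equation}

\subsection*{External forces}
The load $\mathcal L$ is any bounded linear functional on $W^{1,p}(\om,\R^3)$. By the Sobolev embedding this includes the loads of \cite{MP}, namely $\mathcal L(\bv)=\int_\om\mathbf f\cdot\bv\,dx$ with $\mathbf f\in L^{\frac{3p}{4p-3}}(\om,\R^3)$.

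\subsection*{Incompressibility and rescaled energies}
Let $\W^I(x,\bF)$ equal $\W(x,\bF)$ if $\det\bF=1$, and $+\infty$ otherwise. For $h>0$ and $\bv\in W^{1,p}(\om,\R^3)$ define
\[
\J_h(\bv):=\frac1{h^2}\int_\om\W^I(x,\Id+h\nabla\bv)\,dx,\qquad
\G^I_h(\bv):=\begin{cases}\J_h(\bv)-\mathcal L(\bv)&\text{if }\bv\in W^{1,p}_\Gamma,\\ +\infty&\text{otherwise.}\end{cases}
\]

\subsection*{Linearized functional}
On the same space define
\[
\G^I(\bv):=\begin{cases}\displaystyle\int_\om\Q(x,\E(\bv))\,dx-\mathcal L(\bv)&\text{if }\bv\in V,\\ +\infty&\text{otherwise.}\end{cases}
\]
By \eqref{elliptic}, $\E(\bv)$ may be replaced by $\nabla\bv$ in this formula.

\subsection*{Statement of the main result}
All infima below are taken over $W^{1,p}(\om,\R^3)$.

\begin{theorem}\label{main}
Let \eqref{OMEGA}, \eqref{GAMMA} and \eqref{W1}--\eqref{W4} hold, and let $h_j>0$, $h_j\to0$. Then $\inf\G^I_{h_j}$ is finite for every $j$, the functional $\G^I$ has exactly one minimizer $\bv_*$, and
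\[
\inf\G^I_{h_j}\to\G^I(\bv_*).
\]
Moreover, every sequence $(\bv_j)\subset W^{1,p}_\Gamma$ with
\begin{equation}\label{almost}
\G^I_{h_j}(\bv_j)-\inf\G^I_{h_j}\to0
\end{equation}
converges to $\bv_*$ weakly in $W^{1,p}(\om,\R^3)$ and satisfies $\G^I_{h_j}(\bv_j)\to\G^I(\bv_*)$.
\end{theorem}

\section{Preliminary results on flows}\label{sec:flows}

Let $\bX\in C^k_c(\R^3,\R^3)$, $k\ge1$, and let $\Psi_t$ be its flow: $\partial_t\Psi_t=\bX\circ\Psi_t$ and $\Psi_0=\mathrm{id}$. The map $(t,x)\mapsto\Psi_t(x)$ is of class $C^k$, the inverse of $\Psi_t$ is $\Psi_{-t}$, the zeros of $\bX$ are fixed points, and Liouville's formula reads
\begin{equation}\label{liouville}
\det\nabla\Psi_t=\exp\int_0^t(\dv\bX)\circ\Psi_s\,ds .
\end{equation}
Since $\Psi_t$ is the identity outside a fixed compact set, as $t\to0$ we have
\begin{equation}\label{continuity}
\|\Psi_t-\mathrm{id}\|_{C^k(\R^3)}\to0,\qquad
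\|g\circ\Psi_t-g\|_{L^2(\R^3)}\to0\quad\text{for every }g\in L^2(\R^3).
\end{equation}
The second limit is clear for $g\in C_c(\R^3)$. It extends by density, because \eqref{liouville} shows that the operators $g\mapsto g\circ\Psi_t$, $|t|\le1$, are uniformly bounded on $L^2(\R^3)$.

We next describe $\om$ and $\Gamma$ by inequalities. The set $\partial\Gamma$ consists of finitely many closed curves, and along each of them the interior of $\Gamma$ in $\partial\om$ lies on one side or on neither. Curves of the second kind can be deleted from $\Gamma$ without changing $W^{1,p}_\Gamma$, since they are $\mathcal H^2$-null. We assume from now on that this has been done, so that $\Gamma$ is a compact $C^3$ surface with possibly empty boundary. Gluing local defining functions by a partition of unity, we get $\rho\in C^3(\R^3)$ and $\sigma\in C^3_c(\R^3)$ such that
\[
\om=\{\rho<0\},\qquad\partial\om=\{\rho=0\},\qquad\Gamma=\{\rho=0,\ \sigma\ge0\},
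\]
and such that at every point of $\partial\om$
\begin{equation}\label{transversal}
\nabla\rho\ne0,\qquad|\sigma|+|\nabla\rho\wedge\nabla\sigma|>0 .
\end{equation}
Let $\Sigma:=\{\rho=0,\ \sigma\le0\}$. This compact set, possibly empty, is the closure of $\partial\om\setminus\Gamma$.

The following flow carries $\Gamma$ out of $\overline\om$ forward in time, and $\Sigma$ backward in time. In the language of dynamical systems, it makes $\overline\om$ an isolating block with exit set $\Gamma$, see \cite{CE}.

\begin{lemma}\label{exit}
Let $\Psi_t$ be the flow of
\begin{equation}\label{field}
\bX:=\sigma\nabla\rho+\nabla\rho\wedge(\nabla\sigma\wedge\nabla\rho)\in C^2_c(\R^3,\R^3).
\end{equation}
There is $t_0>0$ such that $\Psi_t(\Gamma)$ and $\Psi_{-t}(\Sigma)$ are both disjoint from $\overline\om$ for $0<t<t_0$.
\end{lemma}

\begin{proof}
The conditions \eqref{transversal} are open and $\partial\om$ is compact. Hence there is $t_0>0$ such that they hold at $\Psi_t(x)$ for all $x\in\partial\om$ and $|t|<t_0$. From \eqref{field},
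\[
\bX\cdot\nabla\rho=\sigma|\nabla\rho|^2\quad\text{everywhere},\qquad
\bX\cdot\nabla\sigma=|\nabla\rho\wedge\nabla\sigma|^2\quad\text{where }\sigma=0 .
\]
Fix $x\in\partial\om$, and set $a(t):=\rho(\Psi_t(x))$ and $b(t):=\sigma(\Psi_t(x))$ for $|t|<t_0$. Then $a(0)=0$, and $a'$ has the sign of $b$. Moreover $b'>0$ at every zero of $b$, so $b$ can vanish only once, passing from negative to positive values.

If $x\in\Gamma$, then $b(0)\ge0$, so on $(0,t_0)$ we have $b>0$ and therefore $a>0$. If $x\in\Sigma$, then $b(0)\le0$, so on $(-t_0,0)$ we have $b<0$ and again $a>0$. Since $\overline\om=\{\rho\le0\}$, this is the claim.
\end{proof}

\section{Approximation results}\label{sec:approx}

Let $\mathcal D$ be the set of fields $\bu\in C^\infty_c(\R^3,\R^3)$ that vanish on $\Gamma$ and are divergence-free in some neighborhood of $\overline\om$. Their restrictions to $\om$ belong to $V$. For these fields the nonlinear constraint is met by the construction of \cite[Lemma 4.1]{MP}, of which we include a proof.

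\begin{lemma}\label{isochoric}
For every $\bu\in\mathcal D$ there are smooth fields $\bu_h$, $h>0$, vanishing on $\Gamma$, such that $\bu_h\to\bu$ in $C^1(\overline\om,\R^3)$ as $h\to0$, and $\det(\Id+h\nabla\bu_h)=1$ in $\om$ for all small $h$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $\bu$, and put
\[
\bu_h:=\frac{\Phi_h-\mathrm{id}}h=\int_0^1\bu\circ\Phi_{sh}\,ds .
\]
The flow fixes the points of $\Gamma$, so $\bu_h=0$ there. The convergence follows from the integral formula and \eqref{continuity}. For small $h$, trajectories starting in $\overline\om$ remain up to time $h$ in the region where $\dv\bu=0$. Thus $\det\nabla\Phi_h=1$ in $\om$ by \eqref{liouville}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{density}
Every $\bv\in V$ is the limit in $H^1(\om,\R^3)$ of a sequence in $\mathcal D$.
\end{lemma}

\begin{proof}
Let $\bw$ and $\bG$ be the extensions by zero of $\bv$ and $\nabla\bv$ to $\R^3$. If $\psi\in C^1_c(\R^3\setminus\Sigma)$, then $\psi\bv$ has zero trace on $\partial\om=\Gamma\cup\Sigma$, so $\int_\om\partial_i(\psi\bv)\,dx=0$ for each $i$. This says that, on the open set $\R^3\setminus\Sigma$, the field $\bw$ is of class $H^1$ with gradient $\bG$. In particular it is divergence-free there.

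Let $\Psi_t$ be the flow of Lemma \ref{exit}. For $0<t<t_0$ consider the Piola transform
\[
\bw_t:=\bM_t\,(\bw\circ\Psi_t),\qquad\bM_t:=(\det\nabla\Psi_t)\,(\nabla\Psi_t)^{-1}.
\]
It is supported in the compact set $\Psi_{-t}(\overline\om)$, which is disjoint from $\Gamma$ by Lemma \ref{exit}. Since $\bM_t$ is $C^1$, the field $\bw_t$ is of class $H^1$ on the open set $O_t:=\R^3\setminus\Psi_{-t}(\Sigma)$, which contains $\overline\om$ by the same lemma. It is also divergence-free on $O_t$. Indeed, every $\varphi\in C^1_c(O_t)$ has the form $\psi\circ\Psi_t$ with $\psi\in C^1_c(\R^3\setminus\Sigma)$, and then
\[
\int_{\R^3}\bw_t\cdot\nabla\varphi\,dx
=\int_{\R^3}\big((\bw\cdot\nabla\psi)\circ\Psi_t\big)\det\nabla\Psi_t\,dx
=\int_{\R^3}\bw\cdot\nabla\psi\,dx=0 .
\]
Consequently, for fixed $t$, the mollifications of $\bw_t$ with small enough radius belong to $\mathcal D$, and they converge to $\bw_t$ in $H^1(\om,\R^3)$ as the radius tends to zero.

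It remains to let $t\to0^+$. In $\om\subset O_t$ the chain rule gives
\[
\partial_i\bw_t=(\partial_i\bM_t)\,(\bw\circ\Psi_t)+\bM_t\,(\bG\circ\Psi_t)\,\partial_i\Psi_t .
\]
By \eqref{continuity} with $k=2$, both $\nabla\Psi_t$ and $\bM_t$ tend to $\Id$ in $C^1$, while $\bw\circ\Psi_t\to\bw$ and $\bG\circ\Psi_t\to\bG$ in $L^2$. Hence $\bw_t\to\bv$ in $H^1(\om,\R^3)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use the rigidity estimate of \cite{FJM} in the form given in \cite[Section 3]{ADD}. For $p<2$ it also follows from \cite[Theorem 1.1]{CDM}, applied with the exponents $p$ and $2$.

\begin{theorem}[Geometric rigidity]\label{rigidity}
Let $\om\subset\R^3$ be a bounded connected Lipschitz open set and let $1<p\le2$. There is $C=C(\om,p)$ such that each $\by\in W^{1,p}(\om,\R^3)$ admits a rotation $\bR\in SO(3)$ with
\[
\int_\om g_p(|\nabla\by-\bR|)\,dx\le C\int_\om g_p\big(d(\nabla\by,SO(3))\big)\,dx .
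\]
\end{theorem}

As in \cite{DNP}, the boundary condition controls the rotation. Let $\mathcal K$ be the closed cone of matrices whose singular values are $s,s,0$ for some $s\ge0$. It contains every skew matrix and every matrix $\bR-\Id$ with $\bR\in SO(3)$, and its nonzero elements have rank two.

\begin{lemma}\label{cone}
There is $C>0$ such that, for all $\bA\in\mathcal K$ and $\bv\in W^{1,p}_\Gamma$,
\[
|\bA|+\|\bv\|_{W^{1,p}}\le C\,\|\nabla\bv-\bA\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\bA_k\in\mathcal K$ and $\bv_k\in W^{1,p}_\Gamma$ with $|\bA_k|+\|\bv_k\|_{W^{1,p}}=1$ and $\nabla\bv_k-\bA_k\to0$ in $L^p$. Along a subsequence, $\bA_k\to\bA\in\mathcal K$ and, by Rellich's theorem, $\bv_k$ converges in $L^p$. Hence $\bv_k$ converges in $W^{1,p}$ to an affine map $x\mapsto\bA x+\mathbf b$ that vanishes a.e. on $\Gamma$. If $\bA\ne0$, the zeros of this map lie on a line, which is impossible because $\mathcal H^2(\Gamma)>0$. So $\bA=0$ and $\mathbf b=0$, contradicting the normalization.
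\end{proof}

\begin{lemma}[Coercivity]\label{coercivity}
Let $H\ge1$. There is $C>0$ such that, for all $h\in(0,H]$ and $\bv\in W^{1,p}_\Gamma$, some $\bA\in\mathcal K$ satisfies
\begin{gather}
\int_\om\min\big\{|\nabla\bv-\bA|^2,\ h^{p-2}|\nabla\bv-\bA|^p\big\}\,dx\le C\J_h(\bv),\label{c1}\\
|\bA|+\|\bv\|_{W^{1,p}}\le C\big(1+\J_h(\bv)\big)^{1/p}.\label{c2}
\end{gather}
Furthermore,
\begin{equation}\label{c3}
\G^I_h(\bv)\ge\tfrac12\J_h(\bv)-C .
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{rigidity} to $\by=\mathrm{id}+h\bv$ and set $\bA:=(\bR-\Id)/h$. Then \eqref{c1} follows from \eqref{W4} and the inequality $g_p(t)\ge\min\{t^2,t^p\}$. Where $|\nabla\bv-\bA|\ge1$, the integrand in \eqref{c1} is at least $H^{p-2}|\nabla\bv-\bA|^p$. Thus $\|\nabla\bv-\bA\|_{L^p}^p\le|\om|+C\J_h(\bv)$, and Lemma \ref{cone} gives \eqref{c2}. Since $p>1$, Young's inequality and \eqref{c2} yield $|\mathcal L(\bv)|\le\frac12\J_h(\bv)+C$, which proves \eqref{c3}.
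\end{proof}

\begin{lemma}[Energy convergence]\label{energy}
Let $h_j>0$, $h_j\to0$.
\begin{enumerate}
\item[(i)] If $\sup_j\G^I_{h_j}(\bv_j)<+\infty$, then $(\bv_j)$ is bounded in $W^{1,p}(\om,\R^3)$. If in addition $\bv_j\wconv\bv$ in this space, then $\G^I(\bv)\le\liminf_j\G^I_{h_j}(\bv_j)$.
\item[(ii)] $\limsup_j\,(\inf\G^I_{h_j})\le\inf\G^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1 (lower bound).}
Let $\bA_j$ be the matrix that Lemma \ref{coercivity} associates with $h_j$ and $\bv_j$. By \eqref{c3} and \eqref{c2}, the quantities $\J_{h_j}(\bv_j)$, $|\bA_j|$ and $\|\bv_j\|_{W^{1,p}}$ are bounded. Suppose that $\bv_j\wconv\bv$, so that $\bv\in W^{1,p}_\Gamma$, and truncate the gradients:
\[
D_j:=\{x\in\om:\ |\nabla\bv_j(x)|\le h_j^{-1/2}\},\qquad\bB_j:=1_{D_j}\nabla\bv_j .
\]
For large $j$ we have $h_j|\nabla\bv_j-\bA_j|\le1$ on $D_j$, so on this set the minimum in \eqref{c1} is the quadratic term. Hence $(\bB_j)$ is bounded in $L^2$. Moreover,
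\[
\int_\om|\nabla\bv_j-\bB_j|\,dx\le h_j^{(p-1)/2}\int_\om|\nabla\bv_j|^p\,dx\to0 .
\]
It follows that $\nabla\bv\in L^2$, whence $\bv\in H^1(\om,\R^3)$, and that $\bB_j\wconv\nabla\bv$ weakly in $L^2$.

Almost everywhere in $\om$ we have $\det(\Id+h_j\bB_j)=1$ and $h_j|\bB_j|\le\sqrt{h_j}$. Since $|\det(\Id+\bF)-1-\Tr\bF|\le C|\bF|^2$ for $|\bF|\le1$, we get $|\Tr\bB_j|\le Ch_j|\bB_j|^2$ for large $j$. The right-hand side tends to zero in $L^1$. Therefore $\dv\bv=0$, that is, $\bv\in V$.

Finally, $\W\ge0$, \eqref{W2} and \eqref{taylor} give, for large $j$,
\[
\J_{h_j}(\bv_j)\ge\frac1{h_j^2}\int_\om\W(x,\Id+h_j\bB_j)\,dx
\ge\int_\om\Q(x,\bB_j)\,dx-\omega\big(\sqrt{h_j}\big)\,\|\bB_j\|_{L^2}^2 .
\]
The last term tends to zero. The functional $\bB\mapsto\int_\om\Q(x,\bB)\,dx$ is convex and continuous on $L^2$, hence weakly lower semicontinuous. As $\mathcal L(\bv_j)\to\mathcal L(\bv)$, (i) follows.

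\smallskip
\textbf{Step 2 (upper bound).}
Let $\bu\in\mathcal D$ and take $\bu_h$ from Lemma \ref{isochoric}. For small $h$ these fields satisfy the boundary condition and the determinant constraint, and they converge to $\bu$ in $C^1$. By \eqref{taylor},
\[
\limsup_j\,(\inf\G^I_{h_j})\le\lim_j\G^I_{h_j}(\bu_{h_j})=\G^I(\bu).
\]
Since $\G^I$ is continuous on $V$ for the $H^1$ norm, Lemma \ref{density} shows that the infimum of the right-hand side over $\bu\in\mathcal D$ is $\inf\G^I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m_j:=\inf\G^I_{h_j}$. The sequence $(h_j)$ is bounded, so \eqref{c3} and $\G^I_{h_j}(\mathbf 0)=0$ give $-C\le m_j\le0$ for every $j$. In particular, sequences satisfying \eqref{almost} exist. Let $(\bv_j)$ be any of them.

For large $j$ we have $\G^I_{h_j}(\bv_j)\le1$. By Lemma \ref{energy}, every subsequence of $(\bv_j)$ has a further subsequence converging weakly in $W^{1,p}$ to some $\bv$, and along it
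\begin{equation}\label{chain}
\G^I(\bv)\le\liminf_j\G^I_{h_j}(\bv_j)=\liminf_jm_j\le\limsup_jm_j\le\inf\G^I .
\end{equation}
Thus $\bv$ minimizes $\G^I$, and equality holds throughout.

If $\bv'$ is another minimizer, then $\bv,\bv'\in V$ and
\[
0\ge\G^I(\bv)+\G^I(\bv')-2\,\G^I\Big(\frac{\bv+\bv'}2\Big)=\frac12\int_\om\Q\big(x,\E(\bv-\bv')\big)\,dx .
\]
By \eqref{elliptic}, $\E(\bv-\bv')=0$. So $\nabla(\bv-\bv')$ is a constant skew matrix, and Lemma \ref{cone} gives $\bv=\bv'$.

The minimizer $\bv_*$ is therefore unique, and the limits found above do not depend on the subsequence. Hence the whole sequence $(\bv_j)$ converges weakly to $\bv_*$, and by \eqref{chain} both $m_j$ and $\G^I_{h_j}(\bv_j)$ converge to $\G^I(\bv_*)$.
\end{proof}

\begin{remark}
A diagonal argument in Step 2 gives each $\bv\in V$ a recovery sequence converging strongly in $H^1$. Together with Step 1, this proves the sequential $\Gamma$-convergence of $\G^I_{h_j}$ to $\G^I$ for the weak topology of $W^{1,p}$. The convergence statements of \cite[Corollary 2.2]{MP} are also contained in Theorem \ref{main}, since the functionals considered there differ from $\G^I_h$ and $\G^I$ by a fixed bounded linear functional and a constant.
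\end{remark}

\end{document}
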